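\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\ba}{\mathbf a}
\newcommand{\bk}{\mathbf k}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Least energy positive solutions for critical Schr\"odinger systems in dimension three with arbitrary cooperative couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the critical system
\[
-\Delta u_i+\lambda_iu_i=\sum_{j=1}^d\beta_{ij}|u_j|^3|u_i|u_i,\qquad u_i\in H^1_0(\Omega),\quad i=1,\dots,d,
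\]
in a smooth bounded domain $\Omega\subset\R^3$, with $\beta_{ii}>0$ and $\beta_{ij}=\beta_{ji}\ge0$. Liu, You and Zou found a least energy positive solution for small couplings. We prove that one exists for \emph{all} couplings and all $d$, provided that the $\lambda_i$ lie in an interval which depends only on $\Omega$. For balls, ellipsoids and similar symmetric domains this is the whole Br\'ezis--Nirenberg interval. For an arbitrary domain and the whole interval, we show that the Nehari level is achieved by a positive solution whenever the interaction is a convex function of the densities $u_i^2$, and that this condition is sharp. It holds if $\beta_{ij}\le 2\lfloor d^2/4\rfloor^{-1/2}\sqrt{\beta_{ii}\beta_{jj}}$ for $i\ne j$, and this constant is optimal for every $d$. For two equations we obtain a positive solution for every domain, the whole interval and every $\beta_{12}>0$.
\end{abstract}

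\section{Introduction}

This paper concerns the system of $d\ge2$ equations
\begin{equation}\label{general}
-\Delta u_i+\lambda_iu_i=\sum_{j=1}^d\beta_{ij}|u_j|^p|u_i|^{p-2}u_i\quad\text{in }\Omega\subset\R^N,\qquad u_i\in H^1_0(\Omega).
\end{equation}
Its solutions are the profiles of standing waves of coupled Schr\"odinger equations, such as those describing mixtures of Bose--Einstein condensates. Two components cooperate if $\beta_{ij}>0$ and compete if $\beta_{ij}<0$. We deal with the Sobolev critical case in dimension three:
\begin{equation}\label{sys}
-\Delta u_i+\lambda_iu_i=\sum_{j=1}^d\beta_{ij}|u_j|^3|u_i|u_i\quad\text{in }\Omega\subset\R^3,\qquad u_i\in H^1_0(\Omega),\quad i=1,\dots,d.
\end{equation}
Throughout, $\Omega$ is a smooth bounded domain and
\begin{equation}\label{B}
\beta_{ii}>0,\qquad \beta_{ij}=\beta_{ji}\ge0\qquad\text{for all }i,j.
\end{equation}
The energy functional on $\mathbb H_d=(H^1_0(\Omega))^d$ is
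\[
J(\bu)=\frac12\sum_i\|u_i\|_i^2-\frac16\sum_{i,j}b_{ij}(\bu),\qquad
\|u\|_i^2=\int_\Omega(|\nabla u|^2+\lambda_iu^2),\quad
b_{ij}(\bu)=\beta_{ij}\int_\Omega|u_i|^3|u_j|^3.
\]
A solution is \emph{positive} if all its components are positive in $\Omega$. It is a \emph{least energy positive solution} if, in addition, it achieves
\[
\CC_{LES}=\inf\{J(\bu):\ \bu\text{ is a positive solution of \eqref{sys}}\}.
\]

In the subcritical case, positive solutions of \eqref{general} have been found by constrained minimization \cite{LinWei,Mandel,Sirakov}, by a mountain pass between solutions with one vanishing component \cite{AC}, and by the fixed point index \cite{BWW}.

In the critical case, the single equation is the Br\'ezis--Nirenberg problem. Let $\lambda_1(\Omega)$ be the first Dirichlet eigenvalue of $-\Delta$, and put
\[
S_\nu=\inf_{u\in H^1_0(\Omega)\setminus\{0\}}\frac{\int_\Omega(|\nabla u|^2-\nu u^2)}{(\int_\Omega u^6)^{1/3}},\qquad S=S_0,\qquad
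\lambda_*(\Omega)=\inf\{\nu:\ S_\nu<S\}.
\]
Thus $S$ is the best Sobolev constant. By \cite{BN}, $0<\lambda_*(\Omega)<\lambda_1(\Omega)$, and for $\nu$ strictly between these numbers there is a positive $\omega_\nu\in H^1_0(\Omega)$ with
\begin{equation}\label{scalar}
-\Delta\omega_\nu-\nu\omega_\nu=\omega_\nu^5,\qquad \int_\Omega\omega_\nu^6=S_\nu^{3/2}.
\end{equation}
For a ball, $\lambda_*=\lambda_1/4$. In general $\lambda_*(\Omega)\le\pi^2/(4R_0^2)$, where $R_0$ is the inradius. Druet \cite{Druet} showed that $S_\nu$ is not achieved for $\nu\le\lambda_*(\Omega)$. The natural range for \eqref{sys} is therefore
\begin{equation}\label{L}
-\lambda_1(\Omega)<\lambda_1,\dots,\lambda_d<-\lambda_*(\Omega).
\end{equation}

For critical systems with $N\ge4$ we refer to \cite{CZ1,CZ2,CS,TY}. For $N=3$ and $d=2$, least energy positive solutions were obtained for large $\beta_{12}$ in \cite{Kim,YP} and for small $\beta_{12}>0$ in \cite{YZ}. The work closest to ours is that of Liu, You and Zou \cite{LYZ}. They consider
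\[
\NN=\Big\{\bu\in\mathbb H_d:\ u_i\ne0,\ \|u_i\|_i^2=\sum_jb_{ij}(\bu)\text{ for all }i\Big\},\qquad \CC=\inf_\NN J\le\CC_{LES}.
\]
Their Theorem 1.1 states that $\CC$ is achieved by a positive solution if $-\lambda_1(\Omega)<\lambda_i<-\pi^2/(4R_0^2)$ and $0<\beta_{ij}<K$ for $i\ne j$. Their constant satisfies $K\le\frac7{48d^2}\min_i\beta_{ii}$, and it tends to zero when some $\lambda_i$ tends to $-\lambda_1(\Omega)$. They also treat purely competitive couplings. These results do not reach couplings of intermediate size, even for $d=2$. A similar gap is left open for Neumann problems in \cite{LSM}.

\subsection{Main results}

We call $\Omega$ \emph{symmetric} if, in suitable Cartesian coordinates, $x\in\Omega$ and $|y_k|\le|x_k|$ for $k=1,2,3$ imply $y\in\Omega$. Balls and ellipsoids are examples. Our first theorem places no restriction on the size of the couplings.

\begin{theorem}\label{T1}
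There is $\lambda^\sharp(\Omega)\in[\lambda_*(\Omega),\lambda_1(\Omega))$, depending only on $\Omega$, with the following property. For every $d$, every matrix satisfying \eqref{B}, and all
\[
-\lambda_1(\Omega)<\lambda_1,\dots,\lambda_d<-\lambda^\sharp(\Omega),
\]
the positive solutions of \eqref{sys} form a nonempty compact subset of $C^2(\overline\Omega)^d$. In particular, \eqref{sys} has a least energy positive solution. If $\Omega$ is symmetric, one can take $\lambda^\sharp(\Omega)=\lambda_*(\Omega)$.
\end{theorem}

For a ball the interval cannot be enlarged, since outside it the uncoupled system has no positive solution \cite{BN}.

Next we allow every domain and the whole range \eqref{L}, and ask when $\CC$ itself is achieved by a positive solution. Set
\[
W(\by)=\frac13\sum_{i,j}\beta_{ij}(y_iy_j)^{3/2}\quad\text{for }\by\in[0,\infty)^d,\qquad
K_d=\frac2{\sqrt{\lfloor d^2/4\rfloor}}\ge\frac4d.
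\]

\begin{theorem}\label{T2}
Assume \eqref{B} and \eqref{L}. If $W$ is convex, then $\CC$ is achieved by a positive solution, which is therefore a least energy positive solution. The function $W$ is convex whenever
\begin{equation}\label{K}
\beta_{ij}\le K_d\sqrt{\beta_{ii}\beta_{jj}}\qquad\text{for all }i\ne j.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{LYZ}, and the condition on the couplings involves neither $\Omega$ nor the $\lambda_i$. Both the convexity of $W$ and \eqref{K} are invariant under $\beta_{ij}\mapsto s_is_j\beta_{ij}$ with $s_i>0$. Among conditions with this invariance, convexity is the best possible.

\begin{theorem}\label{T3}
Assume \eqref{B} and suppose that $W$ is not convex. Then there are $s_1,\dots,s_d>0$ such that, on every $\Omega$, the system with couplings $s_is_j\beta_{ij}$ and $\lambda_1=\dots=\lambda_d=-\nu$ satisfies
\[
\CC<\CC_{LES}
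\]
for all $\nu<\lambda_1(\Omega)$ close enough to $\lambda_1(\Omega)$. For every $d\ge2$ and every $\Omega$, the constant $K_d$ is the largest one for which \eqref{B}, \eqref{L} and \eqref{K} imply that $\CC$ is achieved by a positive solution.
\end{theorem}

So the solutions of Theorem \ref{T1} cannot in general be found by minimizing on $\NN$. For two equations we can also treat all domains, all of \eqref{L} and all couplings at once.

\begin{theorem}\label{T4}
Let $d=2$ and assume \eqref{B} and \eqref{L}. Then \eqref{sys} has a positive solution for every $\beta_{12}>0$. It has a least energy positive solution if
\[
q(r)=\beta_{11}r^4-\beta_{12}r^3+\beta_{12}r-\beta_{22}
\]
has only one positive root, and in particular if $\beta_{12}\le2\max\{\beta_{11},\beta_{22}\}$.
\end{theorem}

\begin{remark}
We do not know whether a least energy positive solution exists under \eqref{B} and \eqref{L} alone. The remaining case is that of a nonsymmetric domain, a nonconvex $W$ and some $\lambda_i\ge-\lambda^\sharp(\Omega)$. There we have only Theorem \ref{T4}.
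\end{remark}

Theorem \ref{T1} rests on an a priori bound which needs no information on the energy. That a positive mass prevents blow-up is a principle due to Schoen; see \cite{LiZhu} for three-manifolds and \cite{DH} for related compactness results for systems. We implement it by moving spheres, in the spirit of Li and Zhang \cite{LiZhang}. The particular difficulty here is that some components may disappear in the blow-up limit, and we control them by using $p>2$. For Theorem \ref{T2} we take whatever a minimizing sequence loses by concentration and add it back to the densities $u_i^2$, with one profile common to all components. This replaces the induction on $d$ in \cite{LYZ}. Theorem \ref{T4} uses the mountain pass geometry of \cite{AC}, together with a barrier that keeps the gradient flow away from bubbles of low energy.

\subsection{Structure of the paper}
Theorem \ref{T1} is proved in Section \ref{S2}, Theorems \ref{T2} and \ref{T3} in Section \ref{S3}, and Theorem \ref{T4} in Section \ref{S4}. The three sections are independent.

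\subsection{Further notations}
\begin{itemize}
\item $|\cdot|_s$ is the $L^s$ norm, $P=(0,\infty)^d$ and $\nu_i=-\lambda_i$. Inequalities, products and square roots of vectors are taken componentwise, and $\bw\cdot\by$ is the scalar product. The letter $C$ denotes positive constants.
\item $e_k$ are $L^2$-orthonormal Dirichlet eigenfunctions with eigenvalues $\lambda_k(\Omega)$, and $e_1>0$.
\item For $\bu\ge0$ we write $f_i(\bu)=u_i^2\sum_j\beta_{ij}u_j^3$. This function is nondecreasing in each variable. By the Br\'ezis--Kato theorem and the maximum principle, nonnegative weak solutions belong to $C^2(\overline\Omega)^d$, and each component is either positive or identically zero.
\item For $0\le\nu<\lambda_1(\Omega)$, the Dirichlet Green function of $-\Delta-\nu$ is
\[
G_\nu(x,y)=\frac1{4\pi|x-y|}+H_\nu(x,y),
\]
with $H_\nu$ continuous in $\Omega\times\Omega$. We use the following theorem of Druet \cite{Druet}:
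\begin{equation}\label{druet}
S_\nu<S\iff H_\nu(x,x)>0\text{ for some }x\in\Omega.
\end{equation}
\item The Br\'ezis--Lieb lemma is used in the following form (see \cite{BL} and \cite[Lemma 2.6]{LYZ}). If $\bu_n$ is bounded in $L^6$ and $\bu_n\to\bu$ a.e., then $b_{ij}(\bu_n)=b_{ij}(\bu)+b_{ij}(\bu_n-\bu)+o(1)$. The same holds on $\R^3$.
\end{itemize}

\section{Least energy positive solutions for the general cooperative case}\label{S2}

In this section $0<\nu_i<\lambda_1(\Omega)$, and $d=1$ is allowed. Functions on $\Omega$ are extended by zero.

\subsection{Preliminary results}

Given a centre $z\in\R^3$ and a radius $\rho>0$, put
\[
x^\rho=z+\frac{\rho^2(x-z)}{|x-z|^2},\qquad \bu^{z,\rho}(x)=\frac\rho{|x-z|}\,\bu(x^\rho).
\]

\begin{lemma}\label{spheres}
Let $\bu$ be a positive solution, $z\in\R^3$ and $0<\rho_1<\delta\le\infty$. Set
\[
D_\rho=\{x:\ \rho<|x-z|<\delta,\ x^\rho\in\Omega\}.
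\]
Suppose that $D_\rho\subset\Omega$ and $\bu\ge\bu^{z,\rho}$ on $\partial D_\rho$ for all $\rho\in(0,\rho_1]$. Then $\bu\ge\bu^{z,\rho}$ in $D_\rho$ for all these $\rho$.
\end{lemma}

\begin{proof}
Write $\bu^\rho=\bu^{z,\rho}$, $h_i=(u_i^\rho-u_i)^+\in H^1_0(D_\rho)$ and $N_\rho=\{x\in D_\rho:\mathbf h(x)\ne0\}$. In $D_\rho$ we have
\[
-\Delta u_i^\rho=\nu_i\rho^4|x-z|^{-4}u_i^\rho+f_i(\bu^\rho).
\]
Since $\rho<|x-z|$ and $0\le\bu^\rho-\mathbf h\le\bu$, it follows that
\begin{equation}\label{diff}
(-\Delta-\nu_i)(u_i^\rho-u_i)<f_i(\bu^\rho)-f_i(\bu^\rho-\mathbf h)\le C|\bu^\rho|^4|\mathbf h|.
\end{equation}
Testing with $h_i$ gives $|\mathbf h|_6^2\le C\|\bu^\rho\|_{L^6(N_\rho)}^4|\mathbf h|_6^2$, with $C$ independent of $\rho$. Hence $N_\rho$ is empty as soon as $\|\bu^\rho\|_{L^6(N_\rho)}$ is small.

The set of $\rho\in(0,\rho_1]$ with $N_\rho=\emptyset$ is relatively closed. It contains all small $\rho$, because $\|\bu^\rho\|_{L^6(D_\rho)}\le\|\bu\|_{L^6(B_\rho(z))}$. It remains to see that it is open. If $N_\rho=\emptyset$, then by \eqref{diff} each $u_i-u_i^\rho$ is nonnegative and strictly superharmonic, hence positive, in $D_\rho$. So the indicator function of $N_{\rho'}\subset\Omega$ tends to zero a.e.\ as $\rho'\to\rho$. Since $|\bu^{\rho'}|\le|\bu|_\infty$ in $D_{\rho'}$, we get $N_{\rho'}=\emptyset$ for $\rho'$ near $\rho$.
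\end{proof}

The next lemma adapts the boundary estimate of de Figueiredo, Lions and Nussbaum \cite{DLN}.

\begin{lemma}\label{core}
There is a nonempty compact set $\Omega_0\subset\Omega$, depending only on $\Omega$, such that every positive solution satisfies $|u_i|_\infty\le\sqrt2\max_{\Omega_0}u_i$ for all $i$. If $\Omega$ is symmetric, one can take $\Omega_0=\{0\}$.
\end{lemma}

\begin{proof}
Let $n$ be the outer unit normal. Take $a>0$ so small that $\Omega$ has interior and exterior tangent balls of radius $a$ at every boundary point. For $\xi\in\partial\Omega$ put $z=\xi+an(\xi)$. If $\xi'\in\partial\Omega\cap B_{4a}(z)$, then
\[
(\xi'-z)\cdot n(\xi')=(\xi'-\xi)\cdot n(\xi')-a\,n(\xi)\cdot n(\xi')=-a+O(a^2),
\]
uniformly in $\xi$. We fix $a=a(\Omega)$ so small that this is negative. Then a ray issuing from $z$ cannot leave $\Omega$ inside $B_{4a}(z)$.

We apply Lemma \ref{spheres} with $\rho_1=2a$ and $\delta=\infty$. If $x\in D_\rho$, then $|x^\rho-z|>a$, so $|x-z|<4a$. As $x$ lies beyond $x^\rho\in\Omega$ on a ray from $z$, we get $x\in\Omega$. On $\partial D_\rho$, either $\bu^{z,\rho}=\bu$ or $\bu^{z,\rho}=0$. So the hypotheses hold, and the choice $\rho^2=2a(a+t)$ gives
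\[
u_i(\xi-tn(\xi))\le\sqrt2\,u_i(\xi-an(\xi))\qquad\text{for }0<t<a.
\]
Hence $\Omega_0=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge a\}$ has the required property.

For symmetric $\Omega$ we use moving planes, as in \cite{Troy}. The proof of Lemma \ref{spheres} applies to the reflections in the planes $\{x_k=t\}$, $t>0$, starting from large $t$. Here $D_\rho$ is replaced by the reflection of $\Omega\cap\{x_k>t\}$. Strict positivity now follows from the strong maximum principle, since the difference is positive somewhere on the boundary of each component of this set. The same holds for $-x_k$. Thus $u_i$ is even in each $x_k$ and nonincreasing in $|x_k|$, so its maximum is at $0$.
\end{proof}

With this $\Omega_0$, taken to be $\{0\}$ in the symmetric case, define
\[
\lambda^\sharp(\Omega)=\inf\{\nu\in(0,\lambda_1(\Omega)):\ H_\nu(x,x)>0\text{ for all }x\in\Omega_0\}.
\]

\begin{lemma}\label{mass}
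We have $\lambda_*(\Omega)\le\lambda^\sharp(\Omega)<\lambda_1(\Omega)$, and $H_\nu(x,x)>0$ on $\Omega_0$ whenever $\lambda^\sharp(\Omega)<\nu<\lambda_1(\Omega)$. If $\Omega$ is symmetric, then $\lambda^\sharp(\Omega)=\lambda_*(\Omega)$.
\end{lemma}

\begin{proof}
The resolvent identity gives
\[
H_\nu(x,x)=H_0(x,x)+\sum_{k\ge1}\frac{\nu\,e_k(x)^2}{\lambda_k(\Omega)(\lambda_k(\Omega)-\nu)}.
\]
This increases with $\nu$ and tends to $+\infty$ uniformly on $\Omega_0$ as $\nu\uparrow\lambda_1(\Omega)$. Together with \eqref{druet}, this proves the first sentence.

Let $\Omega$ be symmetric. By \eqref{druet} it suffices to show that $H_\nu(x,x)\le H_\nu(0,0)$. Let $t>0$ and $D=\Omega\cap\{x_1>t\}$, and denote reflection in $\{x_1=t\}$ by a prime. For $y\in\Omega$ with $y_1=t$, the function $x\mapsto G_\nu(x',y)-G_\nu(x,y)$ is continuous on $\overline D$, is annihilated by $-\Delta-\nu$ in $D$, and is nonnegative on $\partial D$. So it is nonnegative in $D$. Consequently, for $x\in D$, the function
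\[
y\mapsto G_\nu(x',y')-G_\nu(x,y)=H_\nu(x',y')-H_\nu(x,y)
\]
has the same three properties, and it too is nonnegative. Taking $y=x$ and $t=x_1/2$, we see that $H_\nu(x,x)$ does not decrease when a coordinate $x_1>0$ is replaced by $0$. The same argument applies to $x_1<0$ and to the other coordinates.
\end{proof}

\subsection{A priori estimates}

\begin{proposition}\label{apriori}
Let $\lambda^\sharp(\Omega)<\nu<\lambda_1(\Omega)$ and $L\ge1$. There is $M=M(\Omega,d,\nu,L)$ such that $|\bu|_\infty\le M$ for every positive solution of every system \eqref{sys}, \eqref{B} with $\nu\le\nu_i<\lambda_1(\Omega)$, $\beta_{ij}\le L$ and $\beta_{ii}\ge1/L$.
\end{proposition}

\begin{proof}
Suppose that $\bu_n$ are positive solutions of such systems and that $\varepsilon_n=(\max_i|u_{i,n}|_\infty)^{-2}\to0$. We pass to subsequences freely, so the coefficients converge. By Lemma \ref{core} there are $x_n\in\Omega_0$, with $x_n\to x_0$, such that the functions
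\[
\bv_n(y)=\varepsilon_n^{1/2}\bu_n(x_n+\varepsilon_ny)
\]
satisfy $0\le v_{i,n}\le1$ and $\max_iv_{i,n}(0)\ge2^{-1/2}$. By elliptic estimates, $\bv_n\to\bv\ne0$ in $C^2_{loc}(\R^3)$, where $\bv\ge0$ and $-\Delta v_i=f_i(\bv)$ with the limiting couplings. Let $I$ be the set of indices with $v_i>0$; the other components vanish identically. Put
\[
A_i=\frac1{4\pi}\int_{\R^3}f_i(\bv)\in(0,\infty]\qquad\text{for }i\in I.
\]
Since $H_\nu(x_0,x_0)>0$, we can fix $\delta,\eta>0$ such that $B_{3\delta}(x_0)\subset\Omega$ and
\begin{equation}\label{gain}
4\pi G_\nu(x,x_0)\ge\frac{1+\eta}\delta\qquad\text{for }|x-x_0|=\delta.
\end{equation}

\medskip\noindent{\bf Step 1.} We claim that if $\zeta\in\R^3$ and $\rho_1>0$ satisfy
\begin{equation}\label{radius}
\rho_1v_i(\zeta)<(1+\eta)A_i\qquad\text{for all }i\in I,
\end{equation}
then $\bv\ge\bv^{\zeta,\rho_1}$ outside $B_{\rho_1}(\zeta)$.

Put $z_n=x_n+\varepsilon_n\zeta$. For $i\notin I$, the positive function $v_{i,n}/v_{i,n}(\zeta)$ solves $-\Delta h=V_nh$, where
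\[
0\le V_n\le C(\varepsilon_n^2+v_{i,n})\to0\quad\text{locally uniformly.}
\]
By Harnack's inequality and Liouville's theorem for positive harmonic functions,
\begin{equation}\label{flat}
v_{i,n}/v_{i,n}(\zeta)\to1\quad\text{locally uniformly, for }i\notin I.
\end{equation}
For $\rho\le\rho_1$, the inversion with centre $z_n$ and radius $\rho\varepsilon_n$ maps $\partial B_\delta(z_n)$ to within $O(\varepsilon_n^2)$ of $z_n$. So for every $i$, in $I$ or not, and uniformly in $\rho\le\rho_1$,
\begin{equation}\label{upper}
u_{i,n}^{z_n,\rho\varepsilon_n}\le(1+o(1))\frac{\rho_1}\delta\,\varepsilon_n^{1/2}v_{i,n}(\zeta)\qquad\text{on }\partial B_\delta(z_n).
\end{equation}
We show that, for large $n$, $u_{i,n}$ exceeds the right-hand side on this sphere.

Let $i\in I$. We represent $u_{i,n}$ by means of $G_\nu$. We discard the linear term, which is nonnegative because $\nu_i\ge\nu$, and integrate the nonlinear term over $B_{R\varepsilon_n}(x_n)$ only. Letting $n\to\infty$ and then $R\to\infty$, we obtain from \eqref{gain}
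\[
\liminf_{n\to\infty}\ \min_{\partial B_\delta(z_n)}\varepsilon_n^{-1/2}u_{i,n}\ge\frac{(1+\eta)A_i}\delta.
\]
By \eqref{radius}, this suffices.

Let $i\notin I$ and put $R=8\rho_1$. By \eqref{flat}, $u_{i,n}\ge\frac12u_{i,n}(z_n)$ on $\partial B_{R\varepsilon_n}(z_n)$ for large $n$. Since $u_{i,n}$ is positive and superharmonic,
\[
u_{i,n}(x)\ge\frac{R\varepsilon_n}2\,u_{i,n}(z_n)\Big(\frac1{|x-z_n|}-\frac1{2\delta}\Big)\qquad\text{for }R\varepsilon_n\le|x-z_n|\le2\delta.
\]
On $\partial B_\delta(z_n)$ the right-hand side equals $2\rho_1\delta^{-1}\varepsilon_n^{1/2}v_{i,n}(\zeta)$, which again suffices.

Lemma \ref{spheres} now applies to $\bu_n$, with centre $z_n$ and radii up to $\rho_1\varepsilon_n$. Rescaling and letting $n\to\infty$ proves the claim.

\medskip\noindent{\bf Step 2.} Suppose that $A_i=\infty$ for all $i\in I$. Then Step 1 applies to all $\zeta$ and $\rho_1$. This means that $|y-\zeta|^{1/2}v_i(y)$ is nondecreasing along rays from $\zeta$, so
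\[
(y-\zeta)\cdot\nabla v_i(y)+\tfrac12v_i(y)\ge0\qquad\text{for all }y,\zeta\in\R^3.
\]
Hence $\bv$ is constant, which contradicts $-\Delta v_i=f_i(\bv)>0$ for $i\in I$.

We may therefore choose $i\in I$ for which $A_i/v_i(0)$ is smallest, and this ratio is finite. Step 1 with $\zeta=0$ and $\rho_1=(1+\eta/2)A_i/v_i(0)$ gives
\[
\liminf_{|y|\to\infty}|y|v_i(y)\ge\rho_1v_i(0)>A_i.
\]
On the other hand, the spherical mean $\bar v_i(r)$ satisfies $0\le-r^2\bar v_i'(r)\le A_i$. It tends to zero, because $A_i<\infty$ implies $v_i\in L^5(\R^3)$. Integrating gives $r\bar v_i(r)\le A_i$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}[\bf Conclusion of the proof of Theorem \ref{T1}]
The assertions on $\lambda^\sharp(\Omega)$ are in Lemma \ref{mass}. For $t\in[0,1]$, let $f_i^t$ be obtained from $f_i$ by multiplying the off-diagonal couplings by $t$. By Proposition \ref{apriori}, the positive solutions of the corresponding systems are uniformly bounded. Testing with $e_1$ gives
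\begin{equation}\label{lower}
(\lambda_1(\Omega)-\nu_i)\int_\Omega u_ie_1=\int_\Omega f_i^t(\bu)e_1\le C|u_i|_\infty\int_\Omega u_ie_1.
\end{equation}
So for small $r>0$ and large $R$, all these solutions satisfy $r<|u_i|_\infty<R$ for every $i$. By elliptic estimates, the set of positive solutions of \eqref{sys} is compact in $C^2(\overline\Omega)^d$.

To see that it is nonempty, we use the fixed point index in cones \cite{Amann1}. Let $X$ be the cone of nonnegative continuous functions on $\overline\Omega$ which vanish on $\partial\Omega$, and let $O=\{u\in X:r<|u|_\infty<R\}$. Consider the compact maps
\[
T_t:X^d\to X^d,\qquad T_t(\bu)_i=(-\Delta)^{-1}\big(\nu_iu_i+f_i^t(\bu)\big).
\]
A fixed point in $\overline O^{\,d}$ is a positive solution, so it lies in $O^d$. Homotopy invariance and the product formula give
\[
\operatorname{ind}(T_1,O^d)=\prod_{i=1}^d\operatorname{ind}(T^i,O),\qquad T^iu=(-\Delta)^{-1}(\nu_iu+\beta_{ii}u^5).
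\]
As in \eqref{lower}, for small $r$ the equation $u=sT^iu$ with $s\in[0,1]$ has no solution in $X$ of norm $r$. So the index of $T^i$ on $\{|u|_\infty<r\}$ is $1$.

On $\{|u|_\infty<R\}$ we deform $T^i$ by first raising $\nu_i$ to $\lambda_1(\Omega)$ and then adding $se_1$, $s\in[0,1]$. For large $R$, no fixed point has norm $R$ while $\nu_i<\lambda_1(\Omega)$, by Proposition \ref{apriori} with $d=1$. Once $\nu_i=\lambda_1(\Omega)$, testing with $e_1$ shows that a fixed point must have $u=0$ and $s=0$. So the index on this set is $0$.

Thus $\operatorname{ind}(T^i,O)=-1$ and $\operatorname{ind}(T_1,O^d)=(-1)^d\ne0$. The set of positive solutions is nonempty and compact, and $J$ attains its minimum on it.
\end{proof}

\section{The optimal coupling condition for the Nehari level}\label{S3}

\subsection{Preliminary results}

\begin{lemma}\label{hessian}
Condition \eqref{K} implies that $W$ is convex. This is false if $K_d$ is replaced by any $K>K_d$.
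\end{lemma}

\begin{proof}
Put $\hat\beta_{ij}=\beta_{ij}/\sqrt{\beta_{ii}\beta_{jj}}$ and $x_i=\sqrt{\beta_{ii}}\,y_i^{3/2}$. For $\by\in P$ and $\mathbf t\in\R^d$,
\[
Q:=2D^2W(\by)[\mathbf t\by,\mathbf t\by]=4\sum_ix_i^2t_i^2+\sum_{i<j}\hat\beta_{ij}x_ix_j(t_i^2+6t_it_j+t_j^2).
\]
The last bracket is nonnegative if $t_it_j\ge0$, and is at least $-4|t_it_j|$ otherwise. Let $\xi_i=x_i|t_i|$, and let $m$ be the number of positive $t_i$. Under \eqref{K},
\[
Q\ge4|\xi|^2-4K_d\Big(\sum_{t_i>0}\xi_i\Big)\Big(\sum_{t_j\le0}\xi_j\Big)\ge\big(4-2K_d\sqrt{m(d-m)}\big)|\xi|^2\ge0.
\]
For the second assertion take $m=\lfloor d/2\rfloor$. Let $\hat\beta_{ij}=K$ for $i\le m<j$, and $\hat\beta_{ij}=0$ for the other pairs $i<j$. Choose $(x_i,t_i)=(m^{-1/2},1)$ for $i\le m$ and $(x_j,t_j)=((d-m)^{-1/2},-1)$ for $j>m$. Then $Q=8-4K\sqrt{m(d-m)}<0$.
\end{proof}

A minimax description like the following was used for competitive systems in \cite{CS}.

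\begin{lemma}\label{fibre}
Assume \eqref{L} and let $W$ be convex. If all components of $\bu\in\mathbb H_d$ are nonzero, then $\varphi_\bu(\ba)=J(\sqrt\ba\,\bu)$ has a unique maximum point $\ba(\bu)$ in $[0,\infty)^d$. This point lies in $P$ and is the only $\ba\in P$ with $\sqrt\ba\,\bu\in\NN$. Moreover, every minimizer of $J$ on $\NN$ solves \eqref{sys}.
\end{lemma}

\begin{proof}
We have
\[
\varphi_\bu(\ba)=\frac12\sum_ia_i\|u_i\|_i^2-\frac12\int_\Omega W(a_1u_1^2,\dots,a_du_d^2).
\]
This function is concave, is real analytic in $P$, and tends to $-\infty$ at infinity. Also $\partial_i\varphi_\bu>0$ where $a_i=0$. So its maximum points form a nonempty compact convex subset of $P$. If this set contained a segment, then by analyticity it would contain the whole intersection of the corresponding line with $P$, which is not compact. Hence the maximum point is unique, and by concavity it is the only critical point in $P$. The critical points in $P$ are exactly the $\ba$ with $\sqrt\ba\,\bu\in\NN$. Since $\ba(\bu)$ is unique and locally bounded, it depends continuously on $\bu$.

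Let $\bu\in\NN$ achieve $\CC$, let $\boldsymbol\phi\in\mathbb H_d$, and put $\ba_t=\ba(\bu+t\boldsymbol\phi)$. Then $\ba_t\to(1,\dots,1)$ as $t\to0$, and $J(\sqrt{\ba_t}\,\bu)\le\CC$. Therefore
\[
0\le J\big(\sqrt{\ba_t}\,(\bu+t\boldsymbol\phi)\big)-J(\sqrt{\ba_t}\,\bu)=tJ'(\bu)\boldsymbol\phi+o(t).
\]
As $t$ may have either sign, $J'(\bu)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\begin{proof}[\bf Conclusion of the proof of Theorem \ref{T2}]
By Lemma \ref{hessian}, only the first assertion remains. By Lemma \ref{fibre}, $\NN\ne\emptyset$. Let $\bu_n\in\NN$ be a minimizing sequence. It is bounded, because $J=\frac13\sum_i\|u_i\|_i^2$ on $\NN$. Hence
\[
S_{\nu_i}|u_{i,n}|_6^2\le\|u_{i,n}\|_i^2=\sum_jb_{ij}(\bu_n)\le C|u_{i,n}|_6^3,
\]
so $|u_{i,n}|_6$ is bounded away from zero. Along a subsequence, $\bu_n\to\bu$ weakly in $\mathbb H_d$, strongly in $L^2$ and a.e., and $|u_{i,n}-u_i|_6^2\to\tau_i$. For each $i$, either $u_i\ne0$ or $\tau_i>0$.

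Fix $\ba\in P$. By Lemma \ref{fibre} and the Br\'ezis--Lieb lemma,
\[
J(\bu_n)\ge J(\sqrt\ba\,\bu_n)=J(\sqrt\ba\,\bu)+J\big(\sqrt\ba\,(\bu_n-\bu)\big)+o(1).
\]
Applying the Sobolev and H\"older inequalities to the last term, we get
\begin{equation}\label{split}
\CC\ge J(\sqrt\ba\,\bu)+\frac S2\,\ba\cdot\boldsymbol\tau-\frac12W(\ba\boldsymbol\tau).
\end{equation}

Let $\nu=\min_i\nu_i$ and $\omega=\omega_\nu/|\omega_\nu|_6$, so that $\|\omega\|_i^2\le S_\nu<S$ for all $i$. Define
\[
z_i=\sqrt{u_i^2+\tau_i\omega^2}\in H^1_0(\Omega)\setminus\{0\}.
\]
The Cauchy--Schwarz inequality gives $|\nabla z_i|^2\le|\nabla u_i|^2+\tau_i|\nabla\omega|^2$. Hence $\|z_i\|_i^2\le\|u_i\|_i^2+\tau_iS_\nu$. Since $\beta_{ij}\ge0$, we also have $W(\by+\by')\ge W(\by)+W(\by')$. These facts and \eqref{split} yield
\[
J(\sqrt\ba\,\mathbf z)\le J(\sqrt\ba\,\bu)+\frac{S_\nu}2\,\ba\cdot\boldsymbol\tau-\frac12W(\ba\boldsymbol\tau)\le\CC-\frac{S-S_\nu}2\,\ba\cdot\boldsymbol\tau.
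\]
Now take $\ba=\ba(\mathbf z)$. Then $\sqrt\ba\,\mathbf z\in\NN$, so $\boldsymbol\tau=0$ and $\sqrt\ba\,\mathbf z$ achieves $\CC$. By Lemma \ref{fibre} it is a solution. Its components are nonnegative and nonzero, hence positive.
\end{proof}

\subsection{The algebraic system}

The next lemma says that, without convexity, a solution of $\nabla W(\by)=\bw$ of low energy disappears as $\bw$ varies.

\begin{lemma}\label{fold}
If $W$ is not convex, there are $\bw,\by^0,\by^1\in P$ such that $\by^0$ is the only solution of $\nabla W(\by)=\bw$ in $P$, while
\[
\partial_iW(\by^1)>w_i\quad\text{for all }i,\qquad W(\by^1)<W(\by^0).
\]
\end{lemma}

\begin{proof}
The map $\Phi=\nabla W:P\to P$ is analytic and semialgebraic. It is proper, because
\begin{equation}\label{proper}
\beta_{ii}y_i^2\le\Phi_i(\by)=y_i^{1/2}\sum_j\beta_{ij}y_j^{3/2}\le Cy_i^{1/2}|\by|^{3/2}.
\end{equation}
Deforming the off-diagonal couplings to zero shows that its degree is $1$. Let $n(\bw)$ be the cardinality of $\Phi^{-1}(\bw)$. This fibre consists of the critical points of $\by\mapsto\bw\cdot\by-W(\by)$, and by Euler's identity the critical values are $2W(\by)$. The maximum $W^*(\bw)$ of this function over $[0,\infty)^d$ is attained in $P$ and is continuous in $\bw$.

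\medskip\noindent{\bf Step 1.} There is a regular value $\bw$ with $n(\bw)=1$.

We use induction on $d$; the case $d=1$ is clear. In the variables $x_i=y_i^{3/2}$, the equations read $x_i^{1/3}\sum_j\beta_{ij}x_j=w_i$. Fix a regular value $(w_1,\dots,w_{d-1})$ of the system in the first $d-1$ variables with a unique solution $\mathbf x'$. By \eqref{proper}, all solutions of the full system tend to $(\mathbf x',0)$ as $w_d\to0$. Near this point, the first $d-1$ equations determine $x_1,\dots,x_{d-1}$ as smooth functions of $x_d$. The last equation becomes $x_d^{1/3}\ell(x_d)=w_d$, where $\ell$ is smooth and either $\ell(0)>0$ or $\ell(x_d)=\beta_{dd}x_d$. In both cases the left-hand side has positive derivative for small $x_d>0$. This proves Step 1.

\medskip\noindent{\bf Step 2.} There is $\bar\bw\in P$ in the closure of $\{n=1\}$ with $2\le n(\bar\bw)<\infty$.

We use standard facts on dimension and triangulation of semialgebraic sets \cite{BCR}. By Step 1 and analyticity, $Z=\{\det D\Phi=0\}$ has dimension at most $d-1$. The fibres of $\Phi|_{P\setminus Z}$ are discrete, hence finite and of bounded cardinality. Numbering the points of each fibre lexicographically, we split $P\setminus Z$ into finitely many semialgebraic sets on which $\Phi$ is injective. Identify $P$ semialgebraically with an open cube, and triangulate the closed cube compatibly with these sets and with $Z$. Let $Z_k$ be the part of the $k$-skeleton lying in $P$. Then $Z\subset Z_{d-1}$, and $\Phi$ is injective on each open $d$-simplex. Since $P$ is a manifold, every point outside $Z_{d-2}$ has a neighbourhood which meets at most two open $d$-simplices.

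The set $\mathcal R=P\setminus\Phi(Z_{d-1})$ is open and dense, and consists of regular values. On it, $n$ is locally constant and odd. Write $\mathcal R=\mathcal R_1\cup\mathcal R_3$, where $n=1$ on $\mathcal R_1$ and $n\ge3$ on $\mathcal R_3$. By Step 1 and properness, $\mathcal R_1\ne\emptyset$. Since $W$ is not convex, $D^2W$ is invertible and has a negative eigenvalue on some nonempty open set. Some point $\by$ of this set has $\Phi(\by)\in\mathcal R$. It is a critical point but not a maximum point, so $\mathcal R_3\ne\emptyset$.

An infinite fibre meets $Z$ in a set of positive dimension. Hence $Y=\Phi(Z_{d-2})\cup\{n=\infty\}$ has dimension at most $d-2$, and $P\setminus Y$ is connected. So there is $\bar\bw\in P\setminus Y$ which lies in the closures of both $\mathcal R_1$ and $\mathcal R_3$. Suppose that $n(\bar\bw)=1$. By properness, the preimages of any nearby $\bw\in\mathcal R$ then lie in at most two open $d$-simplices, so $n(\bw)\le2$. This contradicts $\bar\bw\in\overline{\mathcal R_3}$, and Step 2 follows.

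\medskip\noindent{\bf Step 3.} At an isolated critical point which is a minimum, a gradient has local degree $1$ \cite{Amann2}. Since $\Phi$ has degree $1$ and $2\le n(\bar\bw)<\infty$, some $\bar\by\in\Phi^{-1}(\bar\bw)$ does not minimize $W(\by)-\bar\bw\cdot\by$. That is, $2W(\bar\by)<W^*(\bar\bw)$. Put $\by^1=(1+\epsilon)\bar\by$, with $\epsilon>0$ so small that $2W(\by^1)<W^*(\bar\bw)$. Then $\Phi(\by^1)=(1+\epsilon)^2\bar\bw$. Take $\bw\in\mathcal R_1$ close enough to $\bar\bw$. Its unique preimage $\by^0$ satisfies $2W(\by^0)=W^*(\bw)$, and all the assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\begin{proof}[\bf Conclusion of the proof of Theorem \ref{T3}]
Take $\bw,\by^0,\by^1$ from Lemma \ref{fold}, and put $s_i=w_i^{-3/2}$. In this proof $J$, $\NN$, $b_{ij}$ and $f_i$ refer to the couplings $s_is_j\beta_{ij}$, while $W$ is unchanged. Let $\lambda_*(\Omega)<\nu<\lambda_1(\Omega)$, and write $\|\cdot\|$ for the common norm $\|\cdot\|_i$. For $\bk=\sqrt{\bw\by}$ we compute
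\begin{equation}\label{dictionary}
\frac{f_i(\bk)}{k_i}=\frac{\partial_iW(\by)}{w_i},\qquad\sum_ik_if_i(\bk)=3W(\by).
\end{equation}

\noindent{\bf Step 1.} We have $\CC\le S_\nu^{3/2}W(\by^1)$.

Let $\bu=\sqrt{\bw\by^1}\,\omega_\nu$. By \eqref{dictionary}, $\kappa_i=\sum_jb_{ij}(\bu)-\|u_i\|^2>0$. Choose rapidly oscillating $\psi_n\in H^1_0(\Omega)$ with $\|\psi_n\|=1$ and $|\psi_n|_6\to0$. Then, locally uniformly in $\mathbf t\in\R^d$,
\[
\|u_i+t_i\psi_n\|^2-\sum_jb_{ij}(\bu+\mathbf t\psi_n)\to t_i^2-\kappa_i.
\]
Fix $T>\max_i\sqrt{\kappa_i}$. For large $n$, the Poincar\'e--Miranda theorem gives $\mathbf t_n\in[0,T]^d$ with $\bu+\mathbf t_n\psi_n\in\NN$. Since $J=\frac13\sum_{i,j}b_{ij}$ on $\NN$, the energies of these functions tend to $\frac13\sum_{i,j}b_{ij}(\bu)=S_\nu^{3/2}W(\by^1)$.

\medskip\noindent{\bf Step 2.} For $\nu$ near $\lambda_1(\Omega)$ we have $\CC_{LES}\ge S_\nu^{3/2}W(\by^0)$.

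Otherwise, along a sequence $\nu\uparrow\lambda_1(\Omega)$, there are positive solutions with $J(\bu)<S_\nu^{3/2}W(\by^0)$. We omit the index of the sequence. Put
\[
\sigma=\sum_iu_i,\qquad r_i=\frac{\int_\Omega\sigma^5u_i}{\int_\Omega\sigma^6}\in(0,1),\qquad z_i=u_i-r_i\sigma,
\]
so that $\int_\Omega\sigma^5z_i=0$. Since $S_\nu|u_i|_6^2\le3J(\bu)$ and $S_\nu\to0$, we have $|\sigma|_6\to0$. Summing the equations gives $\|\sigma\|^2\le C|\sigma|_6^6=o(|\sigma|_6^2)$. Next, $(-\Delta-\nu)z_i=g_i(\bu)$ with $g_i=f_i-r_i\sum_jf_j$, and $g_i(\mathbf r\sigma)=g_i(\mathbf r)\sigma^5$ is orthogonal to $z_i$. Hence
\[
\|z_i\|^2=\int_\Omega\big(g_i(\bu)-g_i(\mathbf r\sigma)\big)z_i\le C\int_\Omega\sigma^4|\mathbf z|^2\le C|\sigma|_6^4\max_j|z_j|_6^2.
\]
Suppose that $\mathbf z\ne0$ along a subsequence, and let $z$ be its component of largest $L^6$ norm. Then $\sigma/|\sigma|_6$ and $z/|z|_6$ both tend to zero in the norm $\|\cdot\|$. Because $\lambda_2(\Omega)>\lambda_1(\Omega)$, each of them converges in $H^1_0(\Omega)$ to $\pm e_1/|e_1|_6$ along a further subsequence. This contradicts $\int_\Omega\sigma^5z=0$.

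So eventually $\bu=\mathbf r\sigma$. After normalization, $\bu=\bk\omega$, where $\omega>0$ solves $-\Delta\omega-\nu\omega=\omega^5$ and $f_i(\bk)=k_i$ for all $i$. By \eqref{dictionary} and the uniqueness of $\by^0$, we have $\bk=\sqrt{\bw\by^0}$. Then $J(\bu)=W(\by^0)|\omega|_6^6\ge W(\by^0)S_\nu^{3/2}$, a contradiction.

\medskip
Steps 1 and 2 give $\CC<\CC_{LES}$. The optimality of $K_d$ follows from Lemma \ref{hessian}, since the ratios $\beta_{ij}/\sqrt{\beta_{ii}\beta_{jj}}$ are not changed by the factors $s_is_j$.
\end{proof}

\section{Existence for two equations}\label{S4}

Let $d=2$, $\mu_i=\beta_{ii}$ and $\beta=\beta_{12}>0$. Exchanging the components replaces $q(r)$ by $-r^4q(1/r)$, so it preserves the number of positive roots. The minimum of $q'$ on $(0,\infty)$ is $\beta-\beta^3/(4\mu_1^2)$. Hence the positive root is unique if $\beta\le2\mu_1$, and by symmetry also if $\beta\le2\mu_2$.

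From now on we assume $\lambda_1\le\lambda_2$. The solutions $\mathbf l\in P$ of $f_i(\mathbf l)=l_i$, $i=1,2$, correspond to the positive roots $r=l_1/l_2$ of $q$ through
\begin{equation}\label{roots}
l_1^{-4}=\mu_1+\beta r^{-3},\qquad l_2^{-4}=\mu_2+\beta r^3.
\end{equation}
Let $r_0$ be the smallest positive root and $\bk$ the corresponding solution. By \eqref{roots}, $l_1\ge k_1$ for every solution $\mathbf l$. Put
\[
\Sigma=S_{\nu_2}^{3/2}<S^{3/2},\qquad c_0=\frac13\Sigma|\bk|^2,\qquad m_i=\frac13\mu_i^{-1/2}S_{\nu_i}^{3/2}.
\]
For any $\bu\in\mathbb H_2$, the H\"older and Sobolev inequalities show that the numbers $N_i=\|u_i\|_i^2$ and $b_{ij}=b_{ij}(\bu)$ satisfy
\begin{equation}\label{HS}
\mu_1\mu_2b_{12}^2\le\beta^2b_{11}b_{22},\qquad b_{22}\le\mu_2\Sigma^{-2}N_2^3.
\end{equation}
The next lemma provides the barrier.

\begin{lemma}\label{barrier}
Let $N_i,b_{ij}$ be nonnegative numbers satisfying \eqref{HS} and
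\[
b_{11}+b_{12}\le N_1\le r_0^2N_2,\qquad0<N_2\le b_{22}+b_{12}.
\]
Then $N_2\ge\Sigma k_2^2$.
\end{lemma}

\begin{proof}
The hypotheses force $b_{22}>0$. Define $s\ge0$ by $b_{12}/b_{22}=\beta s^3/\mu_2$. By \eqref{HS}, $b_{11}/b_{22}\ge\mu_1s^6/\mu_2$, so
\[
r_0^2\ge\frac{b_{11}+b_{12}}{b_{22}+b_{12}}\ge(\mu_1s^3+\beta)\,\frac{s^3}{\mu_2+\beta s^3}.
\]
The right-hand side is strictly increasing in $s$ and equals $r_0^2$ at $s=r_0$. Thus $s\le r_0$, and
\[
N_2\le b_{22}\,\frac{\mu_2+\beta r_0^3}{\mu_2}\le k_2^{-4}\Sigma^{-2}N_2^3.\qedhere
\]
\end{proof}

We shall use the classification theorem of Guo and Liu \cite{GL} (see also \cite[Theorem A]{ChenLin}). For $\mu_1,\mu_2,\beta>0$, every positive solution of $-\Delta V_i=f_i(\mathbf V)$, $i=1,2$, in $\R^3$ has the form $\mathbf lU$. Here $f_i(\mathbf l)=l_i$, and $U$ is an Aubin--Talenti bubble, so that $-\Delta U=U^5$ and $|\nabla U|_2^2=|U|_6^6=S^{3/2}$.

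\begin{lemma}\label{PS}
Let $\bu_n\ge0$ satisfy $J'(\bu_n)\to0$, $J(\bu_n)\to c$ and $\liminf_n\|u_{i,n}\|_i>0$ for $i=1,2$, where $c\le c_0$ and $c<m_1+m_2$. Suppose either that $r_0$ is the only positive root of $q$, or that $\|u_{1,n}\|_1\le r_0\|u_{2,n}\|_2$ for all $n$. Then \eqref{sys} has a positive solution with energy at most $c$.
\end{lemma}

\begin{proof}
The sequence is bounded, and $\sum_i\|u_{i,n}\|_i^2\to3c$. We pass to subsequences freely. If $b_{12}(\bu_n)\to0$, then $\|u_{i,n}\|_i^2=\mu_i|u_{i,n}|_6^6+o(1)$. This gives $c\ge m_1+m_2$, which is excluded. So $\min\{u_{1,n},u_{2,n}\}$ does not tend to zero in $L^6$.

A bounded sequence in $\mathcal D^{1,2}(\R^3)$ which does not tend to zero in $L^6$ has a subsequence with a nonzero weak limit after suitable translations and dilations \cite{Solimini}. We apply this to the minimum. It gives $x_n$ and $\varepsilon_n>0$ such that
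\[
\varepsilon_n^{1/2}\bu_n(x_n+\varepsilon_n\,\cdot)\to\mathbf V\quad\text{weakly and a.e.},\qquad V_1\ne0,\quad V_2\ne0.
\]
Since $\Omega$ is bounded, $\varepsilon_n$ is bounded and $\operatorname{dist}(x_n,\Omega)=O(\varepsilon_n)$. If $\varepsilon_n$ has a positive limit, then the weak limit of $\bu_n$ has two nonzero components. It is a positive solution with energy at most $c$, as required.

Suppose that $\varepsilon_n\to0$. Then $\mathbf V$ is a finite energy solution of $-\Delta V_i=f_i(\mathbf V)$, either in $\R^3$ or in a half-space with zero boundary values. In a half-space, the Pohozaev identity for normal translations gives $\nabla\mathbf V=0$ on the boundary, as in \cite{EL}. This contradicts Hopf's lemma. So $\mathbf V=\mathbf lU$ in $\R^3$. Choose $U_n\in H^1_0(\Omega)$ whose rescalings converge to $U$ in $\mathcal D^{1,2}(\R^3)$; then $|U_n|_2\to0$. By weak convergence and the Br\'ezis--Lieb lemma,
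\begin{align*}
N_i&:=\lim_n\|u_{i,n}-l_iU_n\|_i^2=\lim_n\|u_{i,n}\|_i^2-S^{3/2}l_i^2,\\
b_{ij}&:=\lim_nb_{ij}(\bu_n-\mathbf lU_n)=\lim_nb_{ij}(\bu_n)-S^{3/2}\beta_{ij}l_i^3l_j^3.
\end{align*}
These numbers satisfy \eqref{HS}, $N_i=b_{ii}+b_{12}$ and $3c=N_1+N_2+S^{3/2}|\mathbf l|^2$.

If $\mathbf l=\bk$, then $c>c_0$, a contradiction. Otherwise $l_1>r_0l_2$, so the second alternative of the hypothesis holds, and $N_1<r_0^2N_2$. In particular $N_2>0$. Lemma \ref{barrier} now gives
\[
3c\ge N_2+S^{3/2}l_1^2>\Sigma k_2^2+\Sigma k_1^2=3c_0,
\]
again a contradiction.
\end{proof}

\begin{proof}[\bf Conclusion of the proof of Theorem \ref{T4}]
We first find a positive solution with $J\le c_0$ and $J<m_1+m_2$. If $\lambda_1=\lambda_2$, then $\bk\omega_{\nu_2}$ is one, because $k_i^2<\mu_i^{-1/2}$. So let $\lambda_1<\lambda_2$. Let $\mathbb S_i$ be the unit sphere of $(H^1_0(\Omega),\|\cdot\|_i)$. On $\R\times\mathbb S_1\times\mathbb S_2$, consider the positive $C^2$ functional
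\[
E(\theta,\bv)=\max_{t>0}J(t\theta v_1,tv_2)=\frac{(1+\theta^2)^{3/2}}{3\big(b_{11}(\bv)\theta^6+2b_{12}(\bv)|\theta|^3+b_{22}(\bv)\big)^{1/2}}.
\]
Let $\bu=\bu(\theta,\bv)$ be the pair $(t\theta v_1,tv_2)$ at which the maximum is attained. With $N_i=\|u_i\|_i^2$ and $b_{ij}=b_{ij}(\bu)$, we have
\begin{equation}\label{derivative}
N_1=\theta^2N_2,\qquad3E=N_1+N_2,\qquad\theta\,\partial_\theta E=N_1-b_{11}-b_{12}=b_{22}+b_{12}-N_2.
\end{equation}

\noindent{\bf Step 1.} There is $\bv^0\ge0$ with $c_1:=\max_{0\le\theta\le r_0}E(\theta,\bv^0)<\min\{c_0,m_1+m_2\}$.

If $\bv$ is obtained by normalizing $(\omega_{\nu_1},\omega_{\nu_2})$, then the maximum is less than $m_1+m_2$, since $\beta>0$. If $\bv$ is obtained by normalizing $(\omega_{\nu_2},\omega_{\nu_2})$, then $\|\omega_{\nu_2}\|_1<\|\omega_{\nu_2}\|_2$ gives
\[
E(\theta,\bv)\le\frac\Sigma3g(\theta),\qquad g(\theta)=\frac{(1+\theta^2)^{3/2}}{(\mu_1\theta^6+2\beta\theta^3+\mu_2)^{1/2}},
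\]
with strict inequality for $\theta>0$. For $\theta>0$ the derivative $g'$ has the sign of $-q$. So $g$ is strictly increasing on $[0,r_0]$, and $g(r_0)=|\bk|^2$. Hence this second maximum is less than $c_0$. Let $\bv^0$ be whichever of the two pairs gives the smaller maximum.

\medskip\noindent{\bf Step 2.} We construct a Palais--Smale sequence.

On $\{E\le c_1\}$ we have $b_{11}+b_{12}\le CN_1^{3/2}$ and $N_1\le C\theta^2$. So there is $\delta\in(0,r_0)$ such that $\partial_\theta E>0$ at the points of this set with $\theta=\delta$. At the points of this set with $\theta=r_0$ we have $\partial_\theta E<0$. Indeed, otherwise \eqref{derivative} and Lemma \ref{barrier} would give $3E\ge(1+r_0^2)\Sigma k_2^2=3c_0$.

The negative gradient flow of $E$ for the product metric exists for all positive times, since the manifold is complete and $E>0$. By the signs just found, the regions $\{\theta<\delta\}$ and $\{\theta>r_0\}$ of $\{E\le c_1\}$ are forward invariant. Consider the set of $\theta_0\in[0,r_0]$ for which the trajectory of $(\theta_0,\bv^0)$ enters the first region, and the corresponding set for the second region. These two sets are disjoint and relatively open, and they contain $0$ and $r_0$ respectively. By connectedness, some trajectory stays in $\{\delta\le\theta\le r_0\}$ for all time. Along it,
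\[
\dot v_i=(-\Delta+\lambda_i)^{-1}(h_iv_i)-\gamma_iv_i,
\]
with time-dependent $\gamma_i\in\R$ and $0\le h_i\in L^{3/2}(\Omega)$. Such an equation preserves nonnegativity, so $\bv\ge0$ along the trajectory.

Since $E$ is bounded below, $\nabla E\to0$ along a sequence of times. Let $\bu_n\ge0$ be the corresponding pairs $\bu(\theta,\bv)$. They satisfy $J(\bu_n)\le c_1$ and $\|u_{1,n}\|_1\le r_0\|u_{2,n}\|_2$. The Sobolev inequality and $\theta\ge\delta$ show that both norms are bounded away from zero. By \eqref{derivative}, $J'(\bu_n)$ tends to zero in the directions $(u_{1,n},0)$ and $(0,u_{2,n})$. It also tends to zero in the directions tangent to the spheres, because $\nabla_\bv E\to0$. Thus $J'(\bu_n)\to0$, and Lemma \ref{PS} gives a positive solution with energy at most $c_1$.

\medskip\noindent{\bf Step 3.} In all cases we now have $\CC_{LES}\le c_0$ and $\CC_{LES}<m_1+m_2$. Suppose that $r_0$ is the only positive root of $q$, and take positive solutions $\bu_n$ with $J(\bu_n)\to\CC_{LES}$. They satisfy $\|u_{i,n}\|_i^2\le C\|u_{i,n}\|_i^3$, so their components are bounded away from zero. By Lemma \ref{PS}, $\CC_{LES}$ is achieved.
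\end{proof}

\end{document}
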